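\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
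\DeclareMathOperator{\Sym}{Sym}

\title{Minimal canard networks with any number of fast species:\\
an optimal mode criterion and bounds on the size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mass-action network with $n$ fast species and one slow species is a minimal
canard network if it has a canard point and no proper subnetwork has one. For
$n=1$, Beldiman and Halanay showed that such a network is carried by at most
three elementary flux modes, and so has at most twelve reactions. We prove
that $\binom n2+3$ modes and $\binom{n+3}2$ reactions suffice for every $n$ and
every molecularity. The number of modes is optimal for every $n$. The number of
reactions is optimal for $n=1$ and $n=2$, where it is six and ten, and in
general it exceeds the optimum by at most $n-1$. These bounds also hold in the
presence of conservation laws. For monotone fast subnetworks the optimal number
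of reactions is $4n+2$, for every $n$. In the plane, a prescribed criticality
needs at most seven reactions, and seven can be necessary already for
molecularity three. No proof relies on a computer.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} canard point, mass-action kinetics, minimal
networks, elementary flux modes, Carath\'eodory's theorem.

\smallskip
\noindent\textbf{MSC 2020:} 34E17 (primary); 34C23, 52A20, 92C42 (secondary).

\section{Introduction}

\paragraph{Canard points.}
In a slow--fast system, a small periodic orbit can grow into a relaxation
oscillation while a parameter moves by an exponentially small amount. This
canard explosion \cite{BCDD,KS} is organised by a canard point, an equilibrium
that sits on a fold of the critical manifold. The sign of a coefficient $A$,
introduced by Krupa and Szmolyan \cite{KS}, tells whether the accompanying Hopf
bifurcation is supercritical or subcritical; see also \cite{DDW}.

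\paragraph{Minimal networks.}
Many dynamical properties pass from a reaction network to larger ones
\cite{JS,BBH}. It is then natural to look for the networks that are minimal
with a given property, as Banaji and Boros \cite{BB} did for the Hopf
bifurcation. For canard points this programme was begun by Beldiman and Halanay
\cite{BH1}, with one fast and one slow species. Their main result is a criterion
in terms of elementary flux modes. It implies that a minimal canard network is
carried by at most three modes and has at most twelve reactions
\cite[Thm.~7.2, Cor.~7.3]{BH1}. Their enumeration for molecularity at most three
found no minimal network with more than six. In \cite[Thm.~4.2]{BH2} they
extended the bounds three and twelve to one fast species coupled to a conserved
pool of slow species.

\paragraph{Several fast species.}
The case of two or more fast species is posed as an open direction in
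\cite[Section~10]{BH1}, with the expectation that Carath\'eodory's theorem will
again limit the number of modes. The sequel \cite{BH2} gives the canard
conditions and the coefficient $A$ for a fast subnetwork of any rank. There the
fold condition is a form of higher degree in the fluxes, and the theory of
elementary modes is confined to rank one. To our knowledge, no bound on minimal
canard networks has been proved for higher rank.

\paragraph{Setting.}
The fast species are $\X_1,\dots,\X_n$ and the slow species is $\Y$. Reaction $r$
has the reactant $\sum_ia_{ri}\X_i+b_r\Y$. It changes the fast species by
$N_r\in\Z^n$ and the slow one by $M_r\in\Z$. With the fluxes
$v_r=k_rx^{a_r}y^{b_r}$, the system is
\begin{equation}\label{eq:sys}
  \dot x=f(x,y)=\sum_rN_rv_r,\qquad \dot y=\eps\beta(x,y)=\eps\sum_rM_rv_r .
\end{equation}
A subnetwork is a subset of the reactions. A \emph{canard network} has a canard
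point (Definition~\ref{def:canard}) for some positive rate constants, and it is
\emph{minimal} if no proper subnetwork is a canard network. Let $\rho(n)$ be the
supremum of the number of reactions of a minimal canard network with $n$ fast
species, over all molecularities.

\paragraph{Main results.}
We first prove a \emph{mode criterion} for every $n$ (Theorem~\ref{thm:modes}).
It shows that every canard network contains one that is carried by at most
\[
  \tbinom n2+3
\]
elementary modes. This number is optimal for every $n$
(Theorem~\ref{thm:modesharp}).

For the number of reactions we obtain (Corollary~\ref{cor:rho})
\[
  \max\Big\{4n+2,\ \frac{n(n+3)}2+4\Big\}\ \le\ \rho(n)\ \le\ \frac{n(n+5)}2+3=\binom{n+3}2 .
\]
So $\rho(1)=6$, $\rho(2)=10$ and $\rho(n)=n^2/2+O(n)$. We have not determined
$\rho(n)$ exactly for $n\ge3$; see Table~\ref{tab:bounds}. Among networks with a
monotone fast subnetwork, the maximum is exactly $4n+2$ for every $n$
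(Theorem~\ref{thm:mono}).

The bound $\binom{n+3}2$ is unchanged if the canard point must be unfolded by a
rate constant, as an explosion requires. Keeping the value of $A$ costs at most
$2n-1$ further reactions (Theorem~\ref{thm:small}). For $n=1$ this gives seven,
which is optimal for each sign of $A$ (Proposition~\ref{prop:seven}). The bounds
for canard points and for $A$ hold in the whole class of \cite{BH2}, with $n$
the rank of the fast subnetwork (Corollary~\ref{cor:cons}).

\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}lcccccc@{}}
\toprule
number of fast species $n$ & 1 & 2 & 3 & 4 & 5 & 6\\
\midrule
modes (exact) & 3 & 4 & 6 & 9 & 13 & 18\\
reactions, monotone networks (exact) & 6 & 10 & 14 & 18 & 22 & 26\\
reactions, all networks & 6 & 10 & 14--15 & 18--21 & 24--28 & 31--36\\
\bottomrule
\end{tabular}
\caption{The largest size of a minimal canard network. The bounds of
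\cite{BH1}, for $n=1$, are three modes and twelve reactions.}
\label{tab:bounds}
\end{table}

\paragraph{What is new.}
Flux coordinates go back to Clarke \cite{Clarke}, and elementary modes to
Schuster and Hilgetag \cite{SH}. Their use for canard points, together with
Carath\'eodory's theorem, is due to \cite{BH1}. The step from twelve to six is
short: we apply that theorem to the reactions instead of the modes. For $n\ge2$
we make the conditions linear by fixing the null vectors of the fast Jacobian, a
standard device in bifurcation theory \cite{Kuz}, and also a Lyapunov function
for the transverse directions. The main new construction is
Lemma~\ref{lem:cone}. It places reactant complexes close to a sphere and shows
that the quadratic cost of this Lyapunov function cannot be avoided.

\paragraph{Organisation.}
Section~\ref{sec:canard} defines canard points, their criticality and their
unfolding. Section~\ref{sec:modes} proves the mode criterion and the general
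upper bounds. Section~\ref{sec:seven} treats the criticality in the plane, and
Section~\ref{sec:mono} the monotone networks. Section~\ref{sec:lower} constructs
the large minimal networks, and Section~\ref{sec:disc} discusses what remains
open.

\section{Canard points with several fast species}\label{sec:canard}

Let $J=f_x$ be the fast Jacobian. A matrix is \emph{Hurwitz} if all its
eigenvalues have negative real part. We write $H\prec0$ and $H\preceq0$ for
negative definite and negative semidefinite matrices. Inequalities between
vectors are componentwise.

\begin{definition}\label{def:canard}
A point $p=(x,y)>0$ is a \emph{canard point} if the following hold at $p$.
\begin{enumerate}[label=(C\arabic*),nosep]
  \item $f=0$ and $\beta=0$.
  \item Zero is an algebraically simple eigenvalue of $J$, and all other
        eigenvalues have negative real part.
  \item With $Ju=0$, $w\T J=0$ and $w\T u=1$, the numbers
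  \[
    q=w\T f_{xx}(u,u),\qquad \varphi=w\T f_y,\qquad \psi=\beta_xu
  \]
  satisfy $q\neq0$ and $\varphi\psi<0$.
\end{enumerate}
\end{definition}

For $n=1$ this is \cite[Def.~2.1]{BH1}. In general, (C2) provides an attracting
two-dimensional centre manifold, and (C3) says that the planar system on it has
a canard point. Its coefficient $A$ is negative in the supercritical and
positive in the subcritical case. The reduction is carried out in
\cite[Section~8]{BH2}; we derive the form that we need.

\begin{lemma}\label{lem:A}
At a canard point let $z_1,z_2\in\ker w\T$ be the unique solutions of
\begin{equation}\label{eq:z}
  Jz_1+f_y=\varphi u,\qquad Jz_2+f_{xx}(u,u)=qu .
\end{equation}
Then $A=2Q/(q^2\sqrt{-\varphi\psi})$, where
\begin{equation}\label{eq:Q}
\begin{split}
  Q={}&q\psi\,w\T\big(f_{xy}u+f_{xx}(u,z_1)\big)-q^2(\beta_y+\beta_xz_1)\\
  &+q\varphi\,\big(\beta_{xx}(u,u)+\beta_xz_2\big)
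   -\varphi\psi\,w\T\big(f_{xxx}(u,u,u)+3f_{xx}(u,z_2)\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
For a planar system $\dot\xi=\tilde f$, $\dot y=\eps\tilde\beta$, the formula
holds with $q=\tilde f_{\xi\xi}$, $\varphi=\tilde f_y$, $\psi=\tilde\beta_\xi$ and
\[
  Q=q\psi\tilde f_{\xi y}-q^2\tilde\beta_y+q\varphi\tilde\beta_{\xi\xi}
    -\varphi\psi\tilde f_{\xi\xi\xi},
\]
all evaluated at $\eps=0$ \cite[Lemma~2.2]{BH1}. Write the centre manifold as
$x=x_p+\xi u+Z(\xi,y,\eps)$ with $w\T Z=0$, where $x_p$ is the fast part of $p$.
Let $\tilde f$ and $\tilde\beta$ be the restrictions of $w\T f$ and $\beta$ to
it. At $\eps=0$, invariance means $f=(u+Z_\xi)\tilde f$, and at $p$ we have
$Z=Z_\xi=0$ and $\tilde f=\tilde f_\xi=0$. Differentiating once in $y$, and twice
in $\xi$, gives $Z_y=z_1$ and $Z_{\xi\xi}=z_2$. The chain rule and $w\T J=0$ now
give~\eqref{eq:Q}.
\end{proof}

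Let $\nu$ be the eigenvalue of $J$ that vanishes at $p$. The Jacobian of
$(f,\nu)$ in $(x,y)$ is invertible at $p$. Indeed, $J\,\delta x+f_y\,\delta y=0$
forces $\varphi\,\delta y=0$ and then $\delta x\in\R u$, and the derivative of
$\nu$ along $u$ is $q$. So $f=\nu=0$ defines a fold point $p(k)$ that is smooth
in the rate constants. Put $\Theta(k)=\beta(p(k);k)$. The canard point is
\emph{unfolded} if $\nabla\Theta\neq0$. In that case the local results of
\cite{KS} apply on the centre manifold, with a rate constant as the parameter.

Let $\hat u_i=u_i/x_i$ and $T_r=(w\T N_r)(a_r\T\hat u)$. The derivative of
$(f,\nu,\beta)$ with respect to $k_r$ is $x^{a_r}y^{b_r}(N_r,T_r,M_r)$. By the
chain rule there are $\alpha\in\R^n$ and $\gamma\in\R$, independent of $r$, with
\begin{equation}\label{eq:grad}
  \partial\Theta/\partial k_r=x^{a_r}y^{b_r}\,(M_r-\alpha\T N_r-\gamma T_r).
\end{equation}
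This holds also for further reactions whose rate constants are zero.

\begin{lemma}\label{lem:unfold}
A canard point fails to be unfolded iff there are $\alpha,\gamma$ with
$M_r=\alpha\T N_r+\gamma T_r$ for every reaction of the network. In that case,
with $p,u,w$ fixed, the following are identities in the fluxes:
\begin{equation}\label{eq:rel}
  \beta=\alpha\T f+\gamma\,w\T Ju,\qquad
  \psi=\alpha\T Ju+\gamma q+\gamma\sum_i(w\T J)_i\,\hat u_iu_i .
\end{equation}
\end{lemma}

\begin{proof}
If $\nabla\Theta=0$, the relation follows from~\eqref{eq:grad}. Conversely,
assume the relation. Multiplying it by $v_r$ and summing gives the first
identity. For a direction $d=(\delta x,\delta y)$, the monomial $v_r$ satisfies
\[
  (a_r\T\hat u)\,Dv_r(d)=D^2v_r\big((u,0),d\big)+v_r\sum_ia_{ri}\hat u_i\,\delta x_i/x_i .
\]
Multiplying the relation by $Dv_r(d)$ and summing therefore gives
\[
  D\beta(d)=\alpha\T Df(d)+\gamma\,w\T D^2f\big((u,0),d\big)
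  +\gamma\sum_i(w\T J)_i\,\hat u_i\,\delta x_i .
\]
For $d=(u,0)$ this is the second identity. At the canard point the last sum
vanishes and the middle term is $\gamma D\nu(d)$. So $\beta-\alpha\T f-\gamma\nu$
has zero derivative there, both in $(x,y)$ and in $k$. Since $f=\nu=0$ along
$p(k)$, we get $\nabla\Theta=0$.
\end{proof}

In particular, if some reaction changes $\Y$ and no fast species, then every
canard point of the network is unfolded.

\section{The mode criterion and small subnetworks}\label{sec:modes}

Fix a point $p>0$ and vectors $u,w$ with $w\T u=1$. Every $v\ge0$ is the flux
vector at $p$ of the subnetwork $\supp v$, for suitable rate constants. All
derivatives of $f$ and $\beta$ at $p$ are linear in $v$, and so are $q$,
$\varphi$ and $\psi$. The \emph{balance matrix} $B=B(p,u,w)$ is the matrix of
\[
  v\longmapsto(f,\ \beta,\ Ju,\ w\T J).
\]
Since $w\T(Ju)=(w\T J)u$, we have $\rank B\le3n$. The \emph{elementary modes} are
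the extreme rays of $\{v\ge0:Bv=0\}$. For $n=1$ they are those of \cite{BH1}. A
canard point is \emph{carried by $j$ modes} if its flux vector is a nonnegative
combination of $j$ elementary modes of its balance matrix.

Let the columns of $U$ be a basis of $\ker w\T$, and define $L$ by $LU=I$ and
$Lu=0$. Put
\[
  \bar J=LJU,\qquad S=\bar J+\bar J\T .
\]
If $Bv=0$, then $J$ has the matrix $\diag(0,\bar J)$ in the basis $(u,U)$. Call
$v\in\ker B$ \emph{admissible} if $\bar J$ is Hurwitz, $q\neq0$ and
$\varphi\psi<0$. Thus fluxes $v\ge0$ make $p$ a canard point with null vectors
$u,w$ iff $Bv=0$ and $v$ is admissible.

We use two classical facts. By Lyapunov's theorem, $\bar J$ is Hurwitz iff
$S\prec0$ for some choice of the basis $U$. By Carath\'eodory's theorem, a
nonnegative combination of finitely many vectors is a nonnegative combination of
a linearly independent subfamily.

\begin{theorem}[Mode criterion]\label{thm:modes}
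A network has, for some rate constants, a canard point at $p$ with null vectors
$u,w$ iff $\ker B$ contains a positive vector and some nonnegative combination
of at most $\binom n2+3$ elementary modes is admissible.
\end{theorem}

\begin{proof}
($\Rightarrow$) Let $v>0$ be the fluxes, and choose $U$ with $S(v)\prec0$. The
linear map $(S,q,\varphi,\psi)$ takes values in a space of dimension
$\binom n2+3$. Write $v$ as a nonnegative combination of modes, and apply
Carath\'eodory's theorem to their images. This gives a nonnegative combination
of at most $\binom n2+3$ modes with the same image as $v$, and that combination
is admissible.

($\Leftarrow$) Admissibility is an open condition on $\ker B$. So it survives the
addition of a small positive vector of $\ker B$.
\end{proof}

\begin{theorem}[Small subnetworks]\label{thm:small}
Let $G$ have a canard point $p$.
\begin{enumerate}[label=(\alph*),nosep]
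  \item Some subnetwork with at most $\binom{n+3}2$ reactions has a canard point
        at $p$, with the same $u,w,q,\varphi,\psi$, carried by at most
        $\binom n2+3$ modes.
  \item Some subnetwork with at most $\binom{n+3}2+2n-1$ reactions has a canard
        point at $p$ with the same value of $A$.
  \item If $p$ is unfolded, some subnetwork with at most $\binom{n+3}2$
        reactions has an unfolded canard point. If also $A\neq0$, some
        subnetwork with at most $\binom{n+3}2+2n-1$ reactions has an unfolded
        canard point of the same criticality.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v>0$ be the fluxes at $p$, and choose $U$ with $S(v)\prec0$.

(a) The linear map $\Lambda=(B,S,q,\varphi,\psi)$ has rank at most
\[
  3n+\tbinom n2+3=\tbinom{n+3}2 .
\]
By Carath\'eodory's theorem there is $v'\ge0$ with $\Lambda v'=\Lambda v$ such
that the columns of $\Lambda$ indexed by $W=\supp v'$ are linearly independent.
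Then $|W|\le\binom{n+3}2$, and $v'$ is an admissible vector of $\ker B$. The map
$(S,q,\varphi,\psi)$ is injective on $\R^W\cap\ker B$, so this space has
dimension at most $\binom n2+3$. Hence $v'$ is a nonnegative combination of at
most that many modes supported in $W$.

(b) Fix the vectors $z_1,z_2$ that belong to $v$. Append to $\Lambda$ the
$2(n-1)$ components of $L(Jz_1+f_y)$ and $L(Jz_2+f_{xx}(u,u))$. Append also the
linear form obtained from~\eqref{eq:Q} by giving $q,\varphi,\psi,z_1,z_2$ their
values at $v$. Choose $v'$ as in~(a) for the enlarged map. At $v'$, the vectors
$Jz_1+f_y$ and $Jz_2+f_{xx}(u,u)$ lie in $\ker L=\R u$. Applying $w\T$ shows that
\eqref{eq:z} holds. So $v'$ has the same $z_1$ and $z_2$ as $v$, hence the same
$Q$ and the same $A$.

(c) Take $W$ and $v'$ from (a) or (b), respectively. Let $k'$ be the
corresponding rate constants, equal to zero outside $W$. Let
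$\ell_r=M_r-\alpha\T N_r-\gamma T_r$, for $r\in G$, be the coefficients
in~\eqref{eq:grad} at $k'$. If $\ell_r\neq0$ for some $r\in W$, we are done.

Otherwise \eqref{eq:rel} holds on $\R^W$. It expresses the components $\beta$ and
$\psi$ of $\Lambda$ through the others, so $|W|$ is at least two below the
asserted bound. The numbers $T_r$ depend only on $p,u,w$, and $p$ is unfolded in
$G$. So $\ell\neq0$ by Lemma~\ref{lem:unfold}. At the original fluxes $v>0$,
\[
  \sum_r\ell_rv_r=\beta-\alpha\T f-\gamma\,w\T Ju=0 .
\]
Hence there are reactions $r_+,r_-$ with $\ell_{r_+}>0>\ell_{r_-}$. Give them the
rate constants $t$ and $s$. By the implicit function theorem, $\Theta=0$ has a
solution $s(t)$ with $s(0)=0$ and $s'(0)>0$. For small $t>0$ the fold point is
then an unfolded canard point of $W\cup\{r_+,r_-\}$. Its coefficient $A$ is
continuous in $t$.
\end{proof}

\begin{corollary}[Conservation laws]\label{cor:cons}
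Consider a mass-action system on any number of species, in which reaction $r$
has the change $N^0_r+\eps N^1_r$. Suppose that the $N^0_r$ span a space of
dimension $n$, and that together with the $N^1_r$ they span one of dimension
$n+1$. Then Theorem~\ref{thm:modes} and Theorem~\ref{thm:small}(a),(b) hold on
every stoichiometric class. In particular, for $n=1$ a minimal canard network
has at most six reactions.
\end{corollary}

\begin{proof}
Choose affine coordinates $(x,y)$ on the class such that $y$ is constant along
all $N^0_r$. The system becomes $\dot x=f+\eps f_1$, $\dot y=\eps\beta$, and
canard points and $A$ are determined by $f$ and $\beta$. At a fixed point, the
derivatives of $f$ and $\beta$ are linear in the fluxes. The proofs of the
statements in question use nothing else.
\end{proof}

\section{The criticality can need a seventh reaction}\label{sec:seven}

\begin{proposition}\label{prop:seven}
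Let $n=1$. For each of the conditions $A>0$, $A=0$ and $A<0$ there is a network of
seven reactions and molecularity three that has an unfolded canard point
satisfying the condition, while no proper subnetwork has a canard point
satisfying it.
\end{proposition}

\begin{proof}
Consider the networks
\begin{align*}
  G_+&=\{0\to\X,\ \X\to0,\ 2\X\to3\X,\ 2\X+\Y\to\X+\Y,\ \X+\Y\to\X+2\Y,\ \Y\to0,\ 0\to\Y\},\\
  G_-&=\{\X\to0,\ 2\X\to3\X,\ 3\X\to2\X,\ 2\X+\Y\to\X+\Y,\ 2\X\to2\X+\Y,\ \Y\to0,\ 2\Y\to3\Y\}.
\end{align*}
At given fluxes, moving $p$ multiplies $q,\varphi,\psi,Q$ by positive factors. So
we take $p=(1,1)$ and $u=w=1$, and then
$Q=q\psi f_{xy}-q^2\beta_y+q\varphi\beta_{xx}-\varphi\psi f_{xxx}$.

For $G_+$, the nonnegative solutions of $f=f_x=\beta=0$ are
\[
  v=(s_1,\ 2s_1,\ s_1+s_2,\ s_2,\ s_3,\ s_3+s_4,\ s_4),\qquad s\ge0 .
\]
They give $q=2s_1$, $\varphi=-s_2$, $\psi=s_3$, $f_{xy}=-2s_2$, $\beta_y=-s_4$ and
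$\beta_{xx}=f_{xxx}=0$. Hence
\[
  Q=4s_1(s_1s_4-s_2s_3).
\]
A canard point needs $s_1,s_2,s_3>0$. Both $Q>0$ and $Q=0$ then occur, and both
need $s_4>0$.

For $G_-$, the solutions are
\[
  v=(s_1,\ 2s_1+s_2,\ s_1,\ s_2,\ s_3,\ s_3+s_4,\ s_4),\qquad s\ge0 .
\]
They give $q=-2s_1$, $\varphi=-s_2$, $\psi=2s_3$, $f_{xy}=-2s_2$,
$\beta_y=s_4-s_3$, $\beta_{xx}=2s_3$ and $f_{xxx}=-6s_1$. Hence
\[
  Q=4s_1^2(s_3-s_4).
\]
Again $s_1,s_2,s_3>0$ is necessary, and $Q<0$ holds iff $s_4>s_3$.

In every case all seven fluxes are positive. The reaction $\Y\to0$ makes the
canard points unfolded.
\end{proof}

The only minimal canard network in $G_+$ consists of its first six reactions,
and it is always supercritical. So the criticalities that a network admits
cannot be read off from the minimal canard networks that it contains.

\section{Monotone fast subnetworks}\label{sec:mono}

Call a network \emph{monotone} if there are signs $\sigma_i=\pm1$ with
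$\sigma_i\sigma_jN_{ri}a_{rj}\ge0$ for all $r$ and all $i\neq j$. After the
reflections $x_i\mapsto\sigma_ix_i$, the matrix $J(v)$ is then Metzler for every
$v\ge0$, that is, its off-diagonal entries are nonnegative. Every network with
$n=1$ is monotone. We use the Perron--Frobenius theory of Metzler matrices
\cite{BP}. In particular, a Metzler matrix $J'$ is Hurwitz iff $J'z<0$ for some
$z>0$.

\begin{theorem}\label{thm:mono}
A monotone minimal canard network has at most $4n+2$ reactions. For every $n$
there is one with exactly $4n+2$, and its canard points are unfolded.
\end{theorem}

The upper bound rests on a variant of Carath\'eodory's theorem that allows one
polynomial inequation.

\begin{lemma}\label{lem:facet}
Let $\ell_1,\dots,\ell_s$ be linear forms and $P$ a polynomial on $\R^R$. Suppose
that some $v>0$ satisfies $Bv=0$, $P(v)\neq0$ and $\ell_i(v)>0$ for all $i$. If
$R>\rank B+s+\deg P$, then some $v'\ge0$ with a zero coordinate satisfies the
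same conditions.
\end{lemma}

\begin{proof}
The cone in $\ker B$ given by $v\ge0$ and all $\ell_i\ge0$ is pointed and has
nonempty interior in $\ker B$. So it has at least $R-\rank B$ facets, which span
distinct hyperplanes. At most $s$ of these are kernels of the $\ell_i$, and $P$
vanishes identically on at most $\deg P$. Any other facet lies in some
$\{v_r=0\}$. All $\ell_i$ are positive on its relative interior, and $P\neq0$ on
a dense subset of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
\emph{Upper bound.} Let a monotone minimal network with $R$ reactions have a
canard point at fluxes $v>0$, and work in the reflected coordinates. By (C2) and
the Perron--Frobenius theorem we may take $u,w\ge0$. Put $I=\supp u$,
$I'=\supp w$ and $C=I\cap I'$, which is nonempty.

The equations $Ju=0$ and $w\T J=0$ force
\[
  J_{ij}=0\qquad\text{if } i\notin I,\ j\in I,\quad\text{or if } i\in I',\ j\notin I' .
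\]
An off-diagonal entry is a linear form in the fluxes with nonnegative
coefficients, and $v>0$. So these entries vanish identically. Hence so do
$(Ju)_i$ for $i\notin I$ and $(w\T J)_j$ for $j\notin I'$, which gives
\[
  \rank B\le n+1+|I|+|I'|-1\le2n+|C| .
\]
Moreover, $J$ is block triangular for all fluxes, with diagonal blocks indexed by
$I\setminus C$, by $C$ and by the complement of $I$. On $\ker B$ we have
$J_{CC}u_C=0$.

At $v$, the first and the third block are Hurwitz. For each of these blocks $J'$,
fix $z>0$ with $J'z<0$. These are $n-|C|$ strict linear inequalities in the
fluxes, and they keep both blocks Hurwitz. For every $v'\ge0$ in $\ker B$, the
Metzler matrix $J_{CC}$ has the positive null vector $u_C$. Gershgorin's theorem,
applied after conjugation by $\diag(u_C)$, shows that its nonzero eigenvalues
have negative real part. Its zero eigenvalue is simple iff $P(v')\neq0$, where
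$P$ is the sum of its principal minors of order $|C|-1$ (and $P=1$ if $|C|=1$).
Three more linear inequalities keep the signs of $q,\varphi,\psi$. By minimality
and Lemma~\ref{lem:facet},
\[
  R\le(2n+|C|)+(n-|C|+3)+(|C|-1)\le4n+2 .
\]

\emph{Sharpness.} Take the $4n-2$ reactions
\[
  \X_i\xrightarrow{\mu_i}2\X_i,\qquad 2\X_i\xrightarrow{\delta_i}\X_i,\qquad
  \X_i+\X_j\xrightarrow{\gamma_{ij}}\X_j\quad(|i-j|=1)
\]
of a competitive Lotka--Volterra chain, and add
\[
  3\X_n\xrightarrow{k_1}4\X_n,\qquad \X_1+\Y\xrightarrow{k_2}\Y,\qquad
  \X_1+\Y\xrightarrow{k_3}\X_1+2\Y,\qquad \Y\xrightarrow{k_4}0 .
\]
The network is monotone with $\sigma_i=(-1)^i$. We have $\beta=y(k_3x_1-k_4)$ and
$f_i=x_ih_i$, where, with $[\,\cdot\,]$ denoting an indicator,
\[
  h_i=\mu_i-\delta_ix_i-\sum_j\gamma_{ij}x_j-[i=1]\,k_2y+[i=n]\,k_1x_n^2 .
\]
At a positive equilibrium, $J_{ij}=-x_i\gamma_{ij}$ for $i\neq j$, and
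$J_{ii}=-x_id_i$ with $d_i=\delta_i-[i=n]\,2k_1x_n$. If $Ju=0$, then $h_xu=0$, and
therefore
\[
  q=2k_1x_nw_nu_n^2,\qquad \varphi=-k_2x_1w_1,\qquad \psi=k_3yu_1 .
\]

Suppose that nonnegative rate constants give a canard point. We show that they
are all positive. By (C3) we have $k_1,k_2,k_3>0$, $u_1w_1\neq0$ and
$u_nw_n\neq0$. By $\beta=0$ we have $k_4>0$. If some $\gamma_{ij}$ with
$|i-j|=1$ vanished, $J$ would be block triangular, with $1$ and $n$ in different
diagonal blocks. One of the two blocks would be invertible, and $u$ or $w$ would
vanish on it. This is excluded, so all these $\gamma_{ij}$ are positive.

The reflected Jacobian is now an irreducible Metzler matrix. By (C2), the numbers
$\sigma_iu_i$ are nonzero and of one sign. So $Ju=0$ reads
$d_i|u_i|=\sum_j\gamma_{ij}|u_j|$. Hence $d_n\ge0$, and $d_i>0$ for $i<n$, which
gives $\delta_i>0$ for all $i$. Finally, $h_i=0$ gives
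$\mu_i\ge d_ix_i+[i=n]\,k_1x_n^2>0$.

It remains to exhibit a canard point. Set all concentrations, all $\gamma_{ij}$
with $|i-j|=1$ and $k_1,\dots,k_4$ equal to $1$. Let $d_i$ be the number of
neighbours of $i$ in the chain, and determine $\mu_i$ from $h_i=0$. The reflected
Jacobian is minus the Laplacian of a path, so (C2) holds with $u=\sigma$ and
$w=\sigma/n$. Then $q\neq0$ and $\varphi\psi=-1/n$. The reaction $\Y\to0$ makes
every canard point unfolded.
\end{proof}

\begin{remark}\label{rem:noattr}
Suppose that (C2) is weakened to require only a simple zero eigenvalue. Then
$4n+2$ is an upper bound for all networks, by Lemma~\ref{lem:facet} with
$\rank B\le3n$, $s=3$ and $P=\det\bar J$. So the quadratic growth in the next
section is caused by the requirement that the centre manifold attracts.
\end{remark}

\section{Attraction can need quadratically many reactions}\label{sec:lower}

We look for reactions whose Jacobian ranges over all symmetric matrices, up to a
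diagonal factor, and is stable only when every reaction is present. Let $\Sym_d$
be the space of real symmetric $d\times d$ matrices.

\begin{lemma}[Reactants near a sphere]\label{lem:cone}
Let $d\ge1$ and $m=d(d+3)/2$. There are $g_1,\dots,g_m\in\Z^d$ and
$\lambda_1,\dots,\lambda_m\in\Z$ with the following properties. On
$V=\{v\in\R^m:\sum_rv_rg_r=0\}$, the map
\[
  H(v)=\sum_rv_r\lambda_r\,g_rg_r\T
\]
is an isomorphism onto $\Sym_d$. Every nonzero $v\in V$ with $H(v)\preceq0$ is
positive, and is not a combination of fewer than $\binom{d+1}2$ extreme rays of
$V\cap\R^m_{\ge0}$.
\end{lemma}

\begin{proof}
For $d=1$ take $g=(1,-1)$ and $\lambda=(1,-2)$. Let $d\ge2$, and write $H_\lambda$
for $H$, allowing real $\lambda$.

\emph{Step 1: points on the sphere.} Let $p_1,\dots,p_m$ be the unit vectors
$\pm\e_i$ and $(3\e_i+4\e_j)/5$ for $i<j$. A polynomial of degree at most two that
vanishes at all of them is a multiple of $|p|^2-1$, as one sees by evaluating
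first at $\pm\e_i$ and then at the others. The polynomials of degree at most two
form a space of dimension $m+1$. So there are such polynomials $\ell_r$ with
$\ell_r(p_r)=1$ and $\ell_r(p_s)=0$ for $s\neq r$. No $\ell_r$ vanishes
identically on the unit sphere, which is a connected analytic manifold with dense
rational points. Choose a rational $p_*$ on it with $t^*_r=\ell_r(p_*)\neq0$ for
all $r$.

For $P$ of degree at most two, $P-\sum_rP(p_r)\ell_r$ is a multiple of $|p|^2-1$.
Hence $P(p_*)=\sum_rt^*_rP(p_r)$. With $d_r=p_r-p_*$, the equations
\begin{equation}\label{eq:dep}
  \sum_rt_rd_r=0,\qquad \sum_rt_r\,d_rd_r\T=0
\end{equation}
say that $\sum_rt_rP(p_r)=0$ whenever $P(p_*)=0$. So $t^*$ solves them. Taking
$P=\ell_s-t^*_s$ shows that every solution is a multiple of $t^*$.

Let $\lambda^*_r=\sign t^*_r$, $v^*_r=|t^*_r|$ and $g_r=c\lambda^*_rd_r$, where the
integer $c>0$ clears all denominators. The $g_r$ span $\R^d$, so
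$\dim V=\binom{d+1}2=\dim\Sym_d$. By~\eqref{eq:dep} with $t_r=\lambda^*_rv_r$, the
kernel of $H_{\lambda^*}$ on $V$ is $\R v^*$. Since $|d_r|^2=-2p_*\T d_r$, the
trace of $H_{\lambda^*}(v)$ vanishes on $V$. So $H_{\lambda^*}$ maps $V$ onto the
traceless matrices. In particular, the matrices $g_rg_r\T$ span $\Sym_d$.

\emph{Step 2: a generic kernel.} Let $\mathcal U$ be the set of positive $v\in V$
that do not lie in the span of fewer than $\dim V$ extreme rays of
$V\cap\R^m_{\ge0}$. It is open in $V$ and invariant under positive scaling. Only
finitely many proper subspaces have been removed, so $v^*$ lies in its closure.

Let $V_0$ be a complement of $\R v^*$ in $V$. For nonzero $v\in V_0$, the matrix
$H_{\lambda^*}(v)$ is nonzero and traceless, hence indefinite. By compactness,
$H_\lambda(v)$ is indefinite for all nonzero $v\in V_0$ and all $\lambda$ near
$\lambda^*$. Choose $v'\in\mathcal U$ close to $v^*$, and put
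$\lambda'_r=\lambda^*_rv^*_r/v'_r$. Then $H_{\lambda'}(v')=0$ and
$V=V_0\oplus\R v'$. So the only $v\in V$ with $H_{\lambda'}(v)\preceq0$ are the
multiples of $v'$.

\emph{Step 3: leaving the sphere.} The linear map $\lambda\mapsto H_\lambda(v')$ is
onto $\Sym_d$. So there are rational $\lambda$, arbitrarily close to $\lambda'$,
with $H_\lambda(v')\prec0$. Consider the convex cone
$\mathcal Z=\{v\in V:H_\lambda(v)\preceq0\}$. As $\lambda\to\lambda'$, its unit
vectors can accumulate only at $\pm v'/|v'|$. So for $\lambda$ close enough,
$\mathcal Z\setminus\{0\}\subset\mathcal U\cup(-\mathcal U)$.

Suppose that $z\in\mathcal Z$ is negative. The segment from $z$ to $v'$ lies in
$\mathcal Z$ and contains a point with a zero coordinate. That point must be the
origin. Then $z$ is a negative multiple of $v'$, which contradicts
$H_\lambda(v')\prec0$. Hence $\mathcal Z\setminus\{0\}\subset\mathcal U$. In
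particular $\mathcal Z$ contains no line, so $H_\lambda$ is injective on $V$, and
therefore bijective. Finally, multiply $\lambda$ by a common denominator.
\end{proof}

We build two networks from the lemma, for $n\ge2$. In both, the only reactions
that change $\X_1$ are
\begin{equation}\label{eq:four}
  0\xrightarrow{k_1}\X_1,\qquad \X_1\xrightarrow{k_2}0,\qquad
  2\X_1\xrightarrow{k_3}3\X_1,\qquad \X_1+\Y\xrightarrow{k_4}2\X_1+\Y ,
\end{equation}
which are taken from \cite[Example~8.3]{BH1}. We allow rate constants to vanish,
so that all subnetworks are treated at once. At every positive equilibrium we
shall have
\begin{equation}\label{eq:block}
  J=\begin{pmatrix}\tau&0\\ c/x_1&\bar HD\end{pmatrix},\qquad f_y=k_4x_1\e_1,\qquad
  D=\diag(1/x_2,\dots,1/x_n),
\end{equation}
with $\tau=\partial f_1/\partial x_1$, a vector $c$ and a symmetric matrix
$\bar H$. The matrix $\bar HD$ is similar to $D^{1/2}\bar HD^{1/2}$, so its
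eigenvalues are real and have the signs of those of $\bar H$. Thus (C2) leaves
two cases.
\begin{enumerate}[label=(\Roman*)]
  \item $\tau=0$ and $\bar H\prec0$. With $\zeta=-\bar H^{-1}c$ we have
  \[
    w=\e_1,\qquad u=(1,\ D^{-1}\zeta/x_1),\qquad q=2k_3,\qquad \varphi=k_4x_1 .
  \]
  By $f_1=\tau=0$, the fluxes of~\eqref{eq:four} are
  $v_3(1,2,1,0)+v_4(0,1,0,1)$. At a canard point all four are positive.
  \item $\tau<0$ and $\bar H\zeta=0$ for some $\zeta\neq0$. For some $t>0$,
  \[
    u=(0,\ D^{-1}\zeta),\qquad w=t\big(-c\T\zeta/(\tau x_1),\ \zeta\big),\qquad
    \varphi=-tk_4\,c\T\zeta/\tau .
  \]
\end{enumerate}
Below, $\bar v$ is the flux vector of the $m$ reactions that come from the lemma.
The integer $\kappa$ is so large that all complexes have nonnegative
coefficients. These $m$ reactions are distinct, because $H$ is injective on $V$.

\begin{theorem}[The number of modes is optimal]\label{thm:modesharp}
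For every $n\ge1$ there is a minimal canard network none of whose canard points
is carried by fewer than $\binom n2+3$ modes. Its canard points are unfolded.
\end{theorem}

\begin{proof}
For $n=1$ take the first six reactions of $G_+$, whose three modes have the
coefficients $s_1,s_2,s_3$. Let $n\ge2$. Apply Lemma~\ref{lem:cone} with $d=n-1$,
numbering the coordinates $2,\dots,n$. To~\eqref{eq:four} add
\[
  0\xrightarrow{k_5}\Y,\qquad \X_2+\Y\xrightarrow{k_6}\X_2 ,
\]
and for each $r$ a reaction with the reactant
\[
  (\kappa-\lambda_rg_{r2})\,\X_1+\sum_{i\ge2}(\kappa+\lambda_rg_{ri})\,\X_i
\]
that changes $(\X_2,\dots,\X_n)$ by $g_r$ and nothing else.

At an equilibrium $\bar v\in V$, so the terms with $\kappa$ drop out of $J$. Hence
\eqref{eq:block} holds with $\bar H=H(\bar v)$ and $c=-\bar H\e_2$. In case (II),
$c\T\zeta=0$, so $\varphi=0$. In case (I), $\zeta=\e_2$, so
$u=(1,x_2/x_1,0,\dots,0)$ and $\psi=-k_6yx_2/x_1$.

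The canard points are therefore the equilibria with $\tau=0$, $H(\bar v)\prec0$
and $k_3,k_4,k_6>0$. They exist, because $H$ is onto and $H(\bar v)\prec0$ implies
$\bar v>0$. At each of them all fluxes are positive, so the network is minimal.
The reaction $0\to\Y$ makes them unfolded.

Now fix such a point and its $u,w$. For arbitrary fluxes we have
$w\T J=(\tau,0,\dots,0)$, and the last $n-1$ components of $Ju$ are
$(2\kappa/x_1)\sum_r\bar v_rg_r$. So $Bv=0$ is equivalent to $f_1=\tau=0$,
$v_5=v_6$ and $\bar v\in V$. The cone $\{v\ge0:Bv=0\}$ is thus a product of three
cones: the one spanned by $(1,2,1,0)$ and $(0,1,0,1)$, the ray $v_5=v_6\ge0$, and
$V\cap\R^m_{\ge0}$. Each of its modes lies in one factor. A canard flux needs two
modes from the first factor and one from the second. By Lemma~\ref{lem:cone} it
needs $\binom n2$ from the third.
\end{proof}

\begin{theorem}[Large minimal networks]\label{thm:large}
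For every $n\ge2$ there is a minimal canard network with $n(n+3)/2+4$ reactions.
Its canard points are unfolded.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cone} with $d=n$. To~\eqref{eq:four} add, for each $r$, a
reaction with the reactant
\[
  \sum_{i=1}^n(\kappa+\lambda_rg_{ri})\,\X_i+\kappa\Y
\]
that changes $(\Y,\X_2,\dots,\X_n)$ by $g_r$ and leaves $\X_1$ unchanged. Then
$h=(\beta,f_2,\dots,f_n)$ equals $\sum_r\bar v_rg_r$. At an equilibrium we have
$\bar v\in V$, $h_y=0$ and $h_x=H(\bar v)\diag(1/x_1,\dots,1/x_n)$. Write
\[
  H(\bar v)=\begin{pmatrix}H_{11}&c\T\\ c&\bar H\end{pmatrix}.
\]
Then \eqref{eq:block} holds, and $\beta_x=(H_{11}/x_1,\ c\T D)$.

In case (II), $\psi=c\T\zeta$, so $\varphi\psi=-tk_4(c\T\zeta)^2/\tau\ge0$. This is
not a canard point. In case (I),
\[
  x_1\psi=H_{11}-c\T\bar H^{-1}c
\]
is the Schur complement of $\bar H$. So $\bar H\prec0$ and $\psi<0$ together say
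that $H(\bar v)\prec0$. The canard points are therefore the equilibria with
$\tau=0$, $H(\bar v)\prec0$ and $k_3,k_4>0$. By Lemma~\ref{lem:cone} they exist,
and at each of them all $m+4$ fluxes are positive.

Since $w=\e_1$, we have $T_r=0$ for the $m$ added reactions. A relation as in
Lemma~\ref{lem:unfold} would give $g_{r1}=\sum_{i\ge2}\alpha_ig_{ri}$ for all $r$.
This is impossible, because the $g_r$ span $\R^n$.
\end{proof}

\begin{corollary}\label{cor:rho}
For every $n\ge1$,
\[
  \max\{4n+2,\ n(n+3)/2+4\}\le\rho(n)\le n(n+5)/2+3 .
\]
In particular, $\rho(1)=6$ and $\rho(2)=10$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:small}(a), \ref{thm:mono} and~\ref{thm:large}. For
$n=1$ the two terms of the maximum coincide.
\end{proof}

\begin{remark}[Subnetworks of smaller rank]
Our subnetworks keep all $n$ fast species. One may prefer to restrict a
subnetwork of smaller rank to its own stoichiometric classes. The examples remain
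minimal under that convention. In the chain of Section~\ref{sec:mono}, making a
fast species constant either freezes $\X_1$ or $\X_n$ or decouples them, and then
$q\varphi=0$. In the two networks above, restrict $\bar HD$ to the span of the
remaining changes of $\X_2,\dots,\X_n$. This span contains $c$ and the range of
$\bar H$. The same computation then excludes case (II), and shows that at a canard
point $H(\bar v)$ is nonzero and negative semidefinite. Lemma~\ref{lem:cone}
again gives $\bar v>0$.
\end{remark}

\section{Discussion}\label{sec:disc}

\paragraph{One fast direction.}
For a fast subnetwork of rank one the optimal bounds are now known: six
reactions for a canard point, and seven for a canard point of a given
criticality. So the maximum of six that was observed in the classification of
\cite{BH1} holds for every molecularity, and for the networks with conservation
laws of \cite{BH2}.

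\paragraph{Several fast directions.}
The mode criterion carries over to several fast species, as \cite{BH1} expected,
but the number three does not. Each independent entry of a symmetric matrix on
the $n-1$ transverse directions can cost one further mode. For $n\ge2$ the modes
also depend on the null vectors. Theorem~\ref{thm:modes} therefore limits the size
of a witness, but does not reduce the existence question to one finite list of
modes. Our results concern the local bifurcation. A full explosion into
relaxation oscillations needs global hypotheses, such as those of \cite{KS,BH2}.

\paragraph{Open questions.}
The exact value of $\rho(n)$ is open for $n\ge3$, and the first case is whether
$\rho(3)$ is $14$ or $15$. The gap of $n-1$ between Theorems~\ref{thm:small}
and~\ref{thm:large} is the number of equations spent on fixing $w$ after $u$ has
been fixed. In Theorem~\ref{thm:large} these equations hold automatically. The
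networks of Section~\ref{sec:lower} have large molecularity, whereas the chain of
Section~\ref{sec:mono} has molecularity four. We do not know whether minimal
canard networks of bounded molecularity can have quadratically many reactions.
We have also not treated several slow directions.

\end{document}
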